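\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\el}{\mathrm{el}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Bundles of maximal Euler characteristic on blowups of $\PP^2$]{Moduli spaces of bundles of maximal Euler characteristic on very general blowups of $\PP^2$}
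\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the blowup of $\PP^2$ at $n\geq 10$ very general points. For $10\le n\le 15$, Coskun and Huizenga described the moduli spaces of rank two bundles on $X$ with canonical determinant and maximal Euler characteristic, assuming the SHGH conjecture. We prove their theorem unconditionally, and we extend it to every $n\geq 10$ and every symmetric polarization off the walls. The moduli space is always smooth. All of its connected components but at most one are projective spaces, and the remaining one is obtained from a projective space by an explicit sequence of blowups and flips.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we determine the moduli spaces of rank two sheaves with canonical determinant and maximal Euler characteristic on the blowup $X$ of $\PP^2_\CC$ at $n\geq 10$ very general points. Coskun and Huizenga \cite{CH} discovered that these spaces can be disconnected. Their main theorem describes them for $10\le n\le 15$ and is conditional on the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) conjecture. We remove both the conjecture and the restriction on $n$.

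Write $H$ for the class of a line, $E_1,\dots,E_n$ for the exceptional curves, $E$ for their sum, and $K=-3H+E$ for the canonical class. We use the polarizations $A_t=tH-E$, with $t$ rational. By the recent proof of Nagata's conjecture \cite{OpenAI}, the class $A_t$ is ample exactly when $t>\sqrt n$. Let $M_{A_t}(2,K,\chi)$ be the moduli scheme of Gieseker $A_t$-semistable sheaves of rank $2$, determinant $K$ and Euler characteristic $\chi$. For $\chi\geq1$, it is empty when $t>n/3$; see \cite[Section 3.2]{CH}.

For a class $D=dH-\sum m_iE_i$ with $d\geq0$, the line bundles $\OO(D)$ and $K(-D)$ have the same $A_t$-slope when $t$ equals
\[
t_D=\frac{n+2\sum m_i}{2d+3}.
\]
We call $D$ \emph{admissible} if $d\geq 0$, $\chi(D)\geq1$ and $t_D>\sqrt n$. Our first result is \cite[Theorem 1.3]{CH} without the SHGH conjecture.

\begin{theorem}\label{thm-small}
Let $10\le n\le 15$ and $\sqrt n<t<n/3$, and suppose $t\neq t_D$ for all admissible $D$. Then the scheme $M_{A_t}(2,K,2)$ is the disjoint union of the following varieties.
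\begin{enumerate}
\item If $n\geq 11$, one copy of $\PP^{n-11}$, which is blown up at $n$ points when $t<\frac{n-2}{3}$.
\item One copy of $\PP^{-\chi(2D-K)-1}$ for each admissible $D\notin\{0,E_1,\dots,E_n\}$ with $t_D>t$.
\end{enumerate}
\end{theorem}

For larger $n$, the maximal Euler characteristic depends on $t$. When $\sqrt n<t\le n/3$, the set of admissible $D$ with $t_D\geq t$ is finite and contains $0$. Let $\chi_t$ be the maximum of $\chi(D)$ on this set, and let $\cD_t$ be the subset where the maximum is attained. We say that $t$ is \emph{generic} if $t\neq t_D$ for all $D\in\cD_t$. This excludes a discrete subset of $(\sqrt n,n/3]$.

We call the classes
\[
dH+\sum_{i\in I}E_i\quad(d\geq0,\ I\subset\{1,\dots,n\})\qquad\text{and}\qquad H-E_i-E_j\quad(i\neq j)
\]
\emph{elementary}, and we put $\nu(D)=\#I$ in the first case and $\nu(D)=1$ in the second. By a \emph{flip of $\PP^{\nu-1}$} in a smooth variety of dimension $r$, we mean the blowup of a subvariety $\PP^{\nu-1}$ with exceptional divisor $\PP^{\nu-1}\times\PP^{r-\nu}$, followed by the smooth blowdown of this divisor to $\PP^{r-\nu}$. For $\nu=1$, this is just the blowup of a point. The following is our main theorem.

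\begin{theorem}\label{thm-main}
Let $n\geq10$, and let $t\in(\sqrt n,n/3)$ be generic. Then $M_{A_t}(2,K,\chi)$ is empty for $\chi>2\chi_t$. The scheme $M_t=M_{A_t}(2,K,2\chi_t)$ is smooth, its points are slope-stable vector bundles, and
\[
M_t\;\cong\; M_t^{\el}\ \sqcup\bigsqcup_{\substack{D\in\cD_t\\ D\text{ not elementary}}}\PP^{-\chi(2D-K)-1},
\]
where $M_t^{\el}$ is as follows.
\begin{enumerate}
\item If $n=10$, or if $\cD_t$ contains no elementary class, then $M_t^{\el}$ is empty.
\item Otherwise, $\chi_t=\binom{d+2}{2}$ for some $d\geq 0$, and $M_t^{\el}$ is irreducible of dimension $r=n-1-\binom{2d+5}{2}$. It is obtained from $\PP^r$ by one flip of $\PP^{\nu(D)-1}$ for each elementary $D\neq dH$ in $\cD_t$, in order of decreasing $t_D$. Flips with the same value of $t_D$ have disjoint centers.
\end{enumerate}
The space $M_t$ is nonempty unless $n=10$ and $\cD_t=\{0\}$.
\end{theorem}

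\begin{example}
For $n=17$, we always have $\chi_t=1$. The component $M_t^{\el}$ appears as $\PP^6$ at $t=\frac{17}3$. It is blown up at $17$ points at $t=5$, it undergoes $136$ flips of $\PP^1$ at $t=\frac{13}3$, and it is blown up at $136$ more points at $t=\frac{21}5$. The classes $9H-2E-E_i$ contribute $17$ copies of $\PP^{14}$ once $t<\frac{29}7$.

For $n=19$ and $t<\frac{57}{13}$, we have $\chi_t=2$. The space $M_{A_t}(2,K,4)$ is a disjoint union $\PP^8\sqcup\PP^{3011}\sqcup\cdots$, with one component for each positive solution of $p^2-19q^2=-2$ such that $19q/p>t$.
\end{example}

\begin{corollary}\label{cor-main}
Let $n\geq10$, and let $t$ decrease to $\sqrt n$ through generic values. If $n$ is a square, then $M_t$ is eventually constant. If $n$ is not a square, then $M_t$ acquires arbitrarily many connected components that are projective spaces of arbitrarily large dimension.
\end{corollary}

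The SHGH conjecture enters \cite{CH} through the irreducibility of the curves $D$ and the cohomology of $\OO(2D)$. We show that the cohomology alone suffices, and we compute it. Call $D$ \emph{extremal} if it belongs to $\cD_t$ for some $t$.

\begin{theorem}\label{thm-vanishing}
Let $n\geq 10$, and let $D$ be extremal. Then $h^1(2D)=\nu(D)$ if $D$ is elementary, and $h^1(2D)=0$ otherwise.
\end{theorem}

This is a special case of the SHGH conjecture, which we do not prove in general. It lies just outside the range given by Nagata's conjecture and Kawamata--Viehweg vanishing: we have $2D=K+L$, where $L=2D-K$ has negative degree on an ample class. The multiplicities of the classes $D$ are unbounded, and for $n\geq13$ they need not be equal.

Moduli spaces of sheaves on a birationally ruled surface with fiber class $F$ are irreducible or empty when the polarization has negative degree on $K+F$, by a theorem of Walter \cite{Walter}. On surfaces of general type, they can have arbitrarily many connected components; see \cite{CHK}. Unconditional descriptions of $M_{A_t}(2,K,2)$ for $n=16$ and of $M_{A_t}(2,K,4)$ for $n=25$ are given in \cite[Theorem 1.1]{CH}, and Theorem \ref{thm-main} recovers both. The classification of bundles by type, the first restrictions on $D$ and the tangent space computation used below are due to Coskun and Huizenga. Our wall-crossing uses the elementary modifications of \cite{EG,FQ}. Blowups of projective space and their flips also arise as moduli spaces for $K$-negative polarizations; see \cite{ACKM}.

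The proof of Theorem \ref{thm-vanishing} starts from the degeneration of theta functions in OpenAI's proof of Nagata's conjecture \cite{OpenAI}, in the simplified form explained by Tevelev \cite{Tevelev}; see also \cite{Matsumoto}. It replaces plane curves by monomials indexed by the lattice points of a triangle. Nagata's conjecture follows by bounding the number of long columns in this triangle from above. We need two further ingredients. The first is a lower bound for that number which is better than the one given by the shape of the triangle alone (Lemma \ref{lem-count}). The second handles unequal multiplicities, for which the triangle may contain no column of the required length. Here we follow a hypothetical linear relation through several successive differences and eliminate it by a discrete form of Rolle's theorem (Proposition \ref{prop-large}). For small multiplicities, we use the computer-assisted theorem of Dumnicki and Jarnicki \cite{DJ}.

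\subsection*{Organization of the paper}
Section \ref{sec-prelim} states the results that we quote. Section \ref{sec-D} contains numerical estimates for extremal classes. In Section \ref{sec-triangle}, we pass to the triangle and count its columns. We prove Theorem \ref{thm-vanishing} in Section \ref{sec-cohomology}, and the results on moduli spaces in Section \ref{sec-components}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
We fix $n\geq10$ and use the constants
\[
s=\sqrt n,\qquad x=s-3,\qquad \theta=xs=n-3s,\qquad \rho=\min\Big\{1,\frac x3\Big\},\qquad \eta=\max\Big\{\frac xs,\ \rho(3x-1)\Big\}.
\]
Note that $0<\eta\le 3x$. For a vector space $W$, the space of lines in $W$ is $\PP W$. A half-open interval of length $c$ contains at least $\lfloor c\rfloor$ and at most $\lceil c\rceil$ integers.

\subsection{Ample divisors and linear series}
By \cite{OpenAI} (see also \cite{Tevelev,Matsumoto}), the multiplicities of a plane curve of degree $d>0$ at $n\geq10$ very general points sum to less than $d\sqrt n$. By the Nakai--Moishezon criterion, $A_t$ is therefore ample for $t>s$. We also use the SHGH conjecture in a range where it is a theorem.

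\begin{theorem}[Dumnicki--Jarnicki \cite{DJ}]\label{thm-DJ}
Let $F=dH-\sum m_iE_i$ be effective, with $0\le m_i\le 11$ for all $i$. If $F\cdot C\geq-1$ for every $(-1)$-curve $C$, then $h^1(F)=0$.
\end{theorem}

\subsection{Types of bundles}
The next result does not depend on any conjecture.

\begin{theorem}[{Coskun--Huizenga \cite[Theorem 3.2]{CH}}]\label{thm-type}
Let $V$ be a rank two vector bundle on $X$ with $c_1(V)=K$ and $\chi(V)\geq1$. There is exactly one effective class $D$, possibly zero, for which there is an exact sequence
\[
0\lra\OO(D)\lra V\lra K(-D)\otimes I_Z\lra0
\]
with $Z$ a finite scheme. The length of $Z$ is $2\chi(D)-\chi(V)$.
\end{theorem}

The class $D$ is called the \emph{type} of $V$.

\subsection{Exponential polynomials}
Fix distinct positive real numbers $z_1,\dots,z_n$. We use the following classical consequence of Rolle's theorem; see \cite[Part V, Problem 75]{PS}.

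\begin{lemma}\label{lem-zeros}
Let $c_1,\dots,c_n\geq0$ be integers, and let $f_1,\dots,f_n$ be real polynomials, not all zero, with $\deg f_i<c_i$. Then the function $a\mapsto\sum_i z_i^af_i(a)$ has fewer than $\sum_i c_i$ real zeros.
\end{lemma}

\section{Admissible and extremal divisors}\label{sec-D}

\subsection{General restrictions}
An admissible class $D=dH-\sum m_iE_i$ is effective, since $\chi(D)\geq1$ and $h^2(D)=0$. We attach to it the data
\[
L=2D-K=pH-\sum q_iE_i,\qquad Q=\sum q_i,\qquad \epsilon=Q-sp,\qquad N=Q^2-np^2=\epsilon(Q+sp).
\]
Thus $p=2d+3$, $q_i=2m_i+1$, $t_D=Q/p$ and $A_t\cdot L=p(t-t_D)$. Both $\epsilon$ and $N$ are positive. Riemann--Roch gives $8\chi(D)=L^2+n-1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-basic}
n-9\ \geq\ -L^2\ =\ \sum q_i^2-p^2\ \geq\ \frac Nn\ =\ p^2\Big(\frac{t_D^2}{n}-1\Big)\ >\ 0.
\end{equation}
Hence $\chi(D)<(n-1)/8$, and $t_D\le n/3$ because $p\geq3$. For fixed $t>s$, the condition $t_D\geq t$ bounds $p$ and the $q_i$, so it holds for only finitely many admissible $D$.

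Now let $D$ be extremal. Then no admissible $D'$ has both $t_{D'}\geq t_D$ and $\chi(D')>\chi(D)$. If $m_i\geq m_j+2$, the class $D+E_i-E_j$ would violate this. After renumbering the points, we may therefore write
\[
q_1=\dots=q_\ell=q+2,\qquad q_{\ell+1}=\dots=q_n=q,\qquad 0\le\ell<n.
\]
Put $\lambda=\min\{\ell,n-\ell\}$. Then $Q=nq+2\ell$ and
\begin{equation}\label{eq-N}
N=-nL^2-4\lambda(n-\lambda)\le(n-2\lambda)^2-9n=(\theta-2\lambda)(n-2\lambda+3s).
\end{equation}
In particular, $2\lambda<\theta$; compare \cite[Section 4.1]{CH}. Thus $\lambda\geq1$, $\lambda\geq 2$ and $\lambda\geq3$ force $n\geq13$, $n\geq 17$ and $n\geq20$, respectively.

\begin{lemma}\label{lem-L}
If $D$ is extremal, then $h^0(L)=h^0(-L)=h^2(L)=0$ and
\[
h^1(L)=-\chi(L)=\tfrac12(Q-3p-L^2)-1.
\]
This number is positive unless $n=10$ and $D=0$, in which case it is zero.
\end{lemma}

\begin{proof}
We have $A_t\cdot L<0$ for $s<t<t_D$, while $-L$ and $K-L$ have negative degree on $H$. This gives the vanishings, and the formula is Riemann--Roch. The integers $-L^2$ and $Q-3p>xp$ are positive, so $h^1(L)=0$ exactly when both equal $1$. In that case, $n\equiv2\pmod 8$ and $3x\le xp<1$, so $n=10$ and $p\le5$. Then $\ell=0$ and $3p+1=10q$, which gives $p=3$ and $q=1$.
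\end{proof}

\subsection{Divisors with large multiplicities}
We call an extremal class \emph{large} if some $q_i$ is at least $13$. In that case $q\geq11$, and $q\geq13$ if $\ell=0$.

\begin{lemma}\label{lem-large}
If $D$ is large, then $\epsilon<N/(21n)$ and
\[
\lambda+5\epsilon<\min\{\theta/2,\ s\}.
\]
\end{lemma}

\begin{proof}
We have $Q\geq11n$ and $N<n^2$, so $(sp)^2=Q^2-N>100n^2$. Thus $Q+sp>21n$, which is the first claim. By \eqref{eq-N}, we have $N<4n(\theta/2-\lambda)$, and so $5\epsilon<\theta/2-\lambda$.

For the other bound, we compare $D$ with a multiple of $H$. Put $y=n/t_D$. Then $3\le y<s$ and $n-y^2=nN/Q^2\le N/(121n)$. Let $p'$ be the largest odd integer with $p'\le y$. The class $D'=\frac{p'-3}2H$ is admissible, and $t_{D'}=n/p'\geq t_D$. Hence $\chi(D)\geq\chi(D')$, that is, $L^2\geq p'^2-n>(y-2)^2-n$. By \eqref{eq-N},
\[
N<\frac N{121}+4n(s-1)-4\lambda(n-\lambda)=\frac N{121}+4(s-\lambda)(n-s-\lambda).
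\]
Since $0<n-s-\lambda<n$, we get $\lambda<s$ and $\epsilon<\frac{121}{120}\cdot\frac4{21}(s-\lambda)<\frac15(s-\lambda)$.
\end{proof}

\begin{lemma}\label{lem-eps}
Let $D$ be large.
\begin{enumerate}
\item If $n\geq15$, then $\epsilon<\rho(3x-1-\lambda)$.
\item For every $n\geq 10$, we have $\epsilon\le\eta$.
\item If $n\geq33$, then $\epsilon+\lambda\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $n\geq16$, so that $x\geq1$ and $\rho\geq\frac13$. One of the numbers
\[
3x-1-\theta/2=\tfrac12(x-1)(2-x),\qquad 3x-1-s=2(x-2)
\]
is nonnegative. Thus $5\epsilon<3x-1-\lambda$ by Lemma \ref{lem-large}. If $n=15$, then $\lambda$ is $0$ or $1$. That lemma gives $\epsilon<0.34$ and $\epsilon<0.14$ in these two cases, while $\rho(3x-1-\lambda)$ exceeds $0.47$ and $0.18$, respectively.

(2) For $n\geq15$, use (1). For $n=14$, we have $\epsilon<\theta/10<0.28<\rho(3x-1)$. For $n=13$ and $\lambda=1$, we have $N\le4$, so $\epsilon<4/273<x/s$. In the remaining cases, $n\le13$ and $\ell=0$. Then $Q\geq13n$ and $sp>12n$, so
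\[
\epsilon<\frac{n-9}{25}=\frac{x(s+3)}{25}<\frac xs .
\]

(3) We have $\epsilon+\lambda<s$. If $x\geq3$, then $s\le 3x-1$. Otherwise $2.7<x<3$, and $\rho(3x-1)=x^2-x/3>6>s$.
\end{proof}

\section{Interpolation on a triangle}\label{sec-triangle}

\subsection{Degeneration to monomials}
Fix an integer $p>3$. Put $k_j=p-3-3j$ and
\[
S=\{(a,j)\in\Z^2:\ j\geq0,\ \ xk_j<a\le sk_j\}.
\]
Every point of $S$ has $k_j\geq1$, so $S$ is finite. The next proposition is the degeneration of \cite{OpenAI,Tevelev}, combined with the duality between jets and lattice points used in \cite{Dumnicki}. We include a proof because we need surjectivity rather than injectivity, and in every degree.

\begin{proposition}\label{prop-degeneration}
Let $q_1,\dots,q_n\geq2$ be integers. Suppose that a function
\begin{equation}\label{eq-Phi}
\Phi(a,j)=\sum_{i=1}^nz_i^aP_i(a,j),\qquad P_i\in\RR[a,j],\quad\deg P_i\le q_i-2,
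\end{equation}
can vanish on $S$ only if all the $P_i$ are zero. Then $h^1\big((p-3)H-\sum(q_i-1)E_i\big)=0$.
\end{proposition}

\begin{proof}
Consider finite collections of holomorphic functions of $(z,w)$ defined near the points $(z_i,1)$. Call a collection \emph{separating} if its span surjects onto the direct sum, over $i$, of the jets of order at most $q_i-2$ at $(z_i,1)$. This condition is open under locally uniform convergence. The linear functionals on these jets are given by the operators $P_i(z\partial_z,w\partial_w)$ with $\deg P_i\le q_i-2$, and such a functional takes the value $\Phi(a,j)$ on $z^aw^j$. The matrix of this pairing is real. Thus the hypothesis says that $\{z^aw^j\}_{(a,j)\in S}$ is separating.

Choose $\gamma$ slightly larger than $s-\frac32$, so that $|a-\gamma k_j|<\frac32k_j$ for all $(a,j)\in S$. For $0<\tau<1$, $(a,j)\in S$ and $k=k_j$, define
\[
\vartheta_{a,j}(z)=\sum_{b\equiv a\ (\mathrm{mod}\ 3k)}\tau^{((b-\gamma k)^2-(a-\gamma k)^2)/(6k)}\,z^b,\qquad z\in\CC^*.
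\]
The exponent of $\tau$ is positive for $b\neq a$ and grows quadratically. Hence $\vartheta_{a,j}\to z^a$ locally uniformly as $\tau\to0$. Fix $\tau$ so small that $\{\vartheta_{a,j}(z)w^j\}$ is separating and the $z_i$ have distinct images in the elliptic curve $C=\CC^*/\tau^\Z$. Shifting $b$ by $3k$ gives
\[
\vartheta_{a,j}(\tau z)=(\tau^{\gamma-3/2}z^{-3})^{k}\,\vartheta_{a,j}(z).
\]
So $\vartheta_{a,j}$ is a section of $\mathcal L^{k}$, where $\mathcal L$ is the line bundle of degree $3$ on $C$ with multiplier $\tau^{\gamma-3/2}z^{-3}$. A basis of $H^0(\mathcal L)$ defines a map $\Theta\colon\CC^*\to\CC^3\setminus\{0\}$, which embeds $C$ as a smooth plane cubic $\{f=0\}$. Plane cubics are projectively normal, so there are forms $g_{a,j}$ of degree $k_j$ with $g_{a,j}\circ\Theta=\vartheta_{a,j}$.

Choose $v\in\CC^3$ with $df_{\Theta(z_i)}(v)\neq0$ for all $i$, and set
\[
\Psi(z,w)=\Theta(z)+\frac{w}{df_{\Theta(z)}(v)}\,v.
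\]
Then $f\circ\Psi=w+O(w^2)$, and $[\Psi]$ is a local biholomorphism to $\PP^2$ at each point $(z_i,0)$. The forms $f^jg_{a,j}$ have degree $p-3$. Uniformly near the points $(z_i,1)$, we have
\[
\delta^{-j}(f^jg_{a,j})(\Psi(z,\delta w))\lra\vartheta_{a,j}(z)w^j\qquad\text{as }\delta\to0.
\]
For small $\delta\neq0$, the distinct points $[\Psi(z_i,\delta)]$, with multiplicities $q_i-1$, therefore impose independent conditions on forms of degree $p-3$. By semicontinuity, so do general points.
\end{proof}

\subsection{Counting columns}
For integers $e,j\geq0$, put
\[
J_{e,j}=(xk_j,\ sk_{j+e}],\qquad C_e=\Z\cap\bigcup_{j\geq0}J_{e,j}.
\]
An integer $a$ lies in $J_{e,j}$ exactly when $(a,j),\dots,(a,j+e)$ all lie in $S$. So $C_e$ indexes the columns of $S$ with more than $e$ points. Since $sk_{j+e}-xk_{j-1}=3(p-3j-s(e+1))$, there is no gap between $J_{e,j}$ and $J_{e,j-1}$ when $p-3j\geq s(e+1)$. Hence, for $b\geq 0$,
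\begin{equation}\label{eq-chain}
(xk_b,\ sk_e]\subset J_{e,0}\cup\dots\cup J_{e,b}\qquad\text{if }b=0\text{ or }p-3b\geq s(e+1).
\end{equation}

\begin{lemma}\label{lem-count}
For every $e\geq0$, we have $\#C_e\geq\lfloor sp-n(e+1)+\eta\rfloor$.
\end{lemma}

\begin{proof}
Put $h=e+1$. If $p<sh$, then
\[
sk_e-xk_0=3(p-sh)+3x\geq s(p-sh)+\eta,
\]
so $J_{e,0}$ alone contains enough integers.

Suppose $p\geq sh$. Let $b\geq0$ be the largest integer with $p-3b\geq sh$, and put $\mu=sh-k_b>0$. Then $xk_b=\theta h-x\mu$ and $sk_e=\theta h+sp-nh$. The interval $I=(\theta h-\eta,\ sk_e]$ has length $sp-nh+\eta$. By \eqref{eq-chain}, all its integers lie in $C_e$, except possibly those in
\[
G=(\theta h-\eta,\ \theta h-x\mu].
\]
We may assume that $G$ is nonempty.

\emph{Case 1: $\eta=x/s$.} Suppose $a\in G$ is an integer, and put $\delta=\theta h-a$. Then $x\mu\le\delta<x/s$, so
\[
0<\delta+3\mu\le\delta(1+3/x)=\delta s/x<1.
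\]
But $\delta+3\mu=nh-a-3k_b$ is an integer. Hence $G$ contains no integer.

\emph{Case 2: $\eta=\rho(3x-1)$.} The length of $G$ satisfies
\[
0<\eta-x\mu\le\rho(3x-1-3\mu)\le3x-3\mu-1.
\]
The interval $J_{e,b+1}=(\theta h-x\mu-3x,\ \theta h-s\mu]$ has length $3x-3\mu$, so it contains at least as many integers as $G$. It is disjoint from $I\setminus G$, and the bound follows.
\end{proof}

\section{Cohomological properties of extremal divisors}\label{sec-cohomology}

\subsection{Large multiplicities}
Let $D$ be a large extremal class, with the notation of Section \ref{sec-D}. Define
\[
\beta=p-sq=\frac{2\ell-\epsilon}s,\qquad v_u=3(\beta+xu-3),\qquad v^*=3x-\frac{3\epsilon}x,\qquad g(v)=\frac x3(v^*-v).
\]
We have $\beta>-x$ because $\epsilon<\theta$. Direct substitution gives
\begin{equation}\label{eq-v}
v_u=sk_q-xk_u,\qquad s(v_1-\ell)=(s-6)(3s-\ell)-3\epsilon .
\end{equation}
In the proof of Proposition \ref{prop-large}, the number $g(v_u)$ will be the amount by which the length of a certain interval of zeros exceeds the dimension of a space of exponential polynomials. We first record the inequalities needed there.

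\begin{lemma}\label{lem-u}
Suppose $1\le\ell\le n/2$, and let $u_0$ be the least positive integer with $v_{u_0}\geq\ell$. Then $u_0\le q$, and $g(v_u)\geq0$ for $1\le u<u_0$. Moreover,
\[
g(v_{u_0})\geq0\qquad\text{or}\qquad g(v_{u_0})+v_{u_0}\geq\ell+1 .
\]
\end{lemma}

\begin{proof}
Here $\ell=\lambda<s$ and $n\geq13$, so $x>0.6$. Thus $v_{11}>30x-9>s>\ell$, and $u_0\le11\le q$.

If $n=13$, then $\ell=1$, $N\le 4$ and $\epsilon<4/273$. We compute $v_5>1.7$ and $v^*-v_5>0.069-4.13\epsilon>0$. If $n=14$, then $\ell=1$, $N\le18$ and $\epsilon<18/294$, and we compute $1.4<v_4<1.6<v^*$. In both cases, $g(v_u)>0$ for all $u\le u_0$.

Let $n\geq15$. Lemma \ref{lem-eps}(1) gives $v^*>\ell+1$, so $g(v_u)>0$ for $1\le u<u_0$. Suppose $g(v_{u_0})<0$, that is, $v_{u_0}>v^*$. If $x\le3$, then $g(v)+v$ is nondecreasing, and so $g(v_{u_0})+v_{u_0}\geq v^*>\ell+1$.

Now let $x>3$. Since $\beta<2$ and $\epsilon<s/5<x$, we have $g(v_1)=x(3-\beta)-\epsilon>0$. Hence $u_0\geq2$, so $v_1<\ell$ and $v_{u_0}<\ell+3x$. By \eqref{eq-v}, we have $(x-3)\ell<(x-3)(3s-\ell)<3\epsilon$. As $g(v)+v$ is decreasing,
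\[
g(v_{u_0})+v_{u_0}>g(\ell+3x)+\ell+3x=3x-\epsilon-\tfrac13(x-3)\ell>3x-2\epsilon>\ell+1.
\]
The last step uses $\ell+5\epsilon<s<3x-1$.
\end{proof}

\begin{proposition}\label{prop-large}
If $D$ is large, then $h^1(2D)=0$.
\end{proposition}

\begin{proof}
We have $2D=(p-3)H-\sum(q_i-1)E_i$. By Proposition \ref{prop-degeneration}, it suffices to show that a function $\Phi$ of the form \eqref{eq-Phi} which vanishes on $S$ is zero. Write $\Delta\Phi(a,j)=\Phi(a,j+1)-\Phi(a,j)$. Then
\begin{equation}\label{eq-vanish}
\Delta^e\Phi(a,j)=0\qquad\text{for all } e,j\geq0\text{ and } a\in\Z\cap J_{e,j}.
\end{equation}
Let $U_e$ be the space of functions $\sum z_i^af_i(a)$ with $f_i\in\RR[a]$ and $\deg f_i\le q_i-2-e$. It contains $\Delta^e\Phi(\cdot,0)$. We have
\[
\dim U_e=Q-n(e+1)\quad\text{for }0\le e<q,\qquad U_q=\langle z_1^a,\dots,z_\ell^a\rangle .
\]
By Lemma \ref{lem-zeros}, a nonzero element of $U_e$ has fewer than $\dim U_e$ zeros.

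The function $\Gamma=\Delta^q\Phi$ does not depend on $j$ and lies in $U_q$. It is enough to prove that $\Gamma=0$. Indeed, suppose $\Delta^{e+1}\Phi=0$ with $0\le e<q$. Then $\Delta^e\Phi$ is independent of $j$, lies in $U_e$, and vanishes on $C_e$. By Lemmas \ref{lem-count} and \ref{lem-eps}(2),
\[
\#C_e\geq\lfloor Q-n(e+1)+\eta-\epsilon\rfloor\geq\dim U_e,
\]
so $\Delta^e\Phi=0$. Descending induction then gives $\Phi=0$. If $\ell=0$, then $U_q=0$ and we are done.

\emph{Case 1: $\ell>n/2$.} Here $\ell=n-\lambda$. Since $\Gamma$ vanishes on $C_q$, it suffices to show that $\#C_q\geq\ell$. If $n\geq33$, then Lemmas \ref{lem-count} and \ref{lem-eps}(3) give $\#C_q\geq\lfloor\ell-\lambda-\epsilon+\eta\rfloor\geq\ell$.

Suppose $n\le32$. We have $s(p-3-s(q+1))=\theta-2\lambda-\epsilon>0$. By \eqref{eq-chain}, the set $C_q$ contains the integers in $(xk_1,sk_q]$, an interval of length $v_1$. Since $6-s>0.3$ and $10\epsilon<\theta-2\lambda$, equation \eqref{eq-v} gives
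\[
s(v_1-\ell)=(6-s)(\theta-\lambda)-3\epsilon>0.
\]
Hence $\#C_q\geq \ell$.

\emph{Case 2: $1\le\ell\le n/2$.} Now $C_q$ may be empty, and we use the lower differences of $\Phi$. For $1\le u\le q$, put $R_u=(xk_{u-1},\ sk_{q-u}]$. Using $\dim U_{q-u}=2\ell+n(u-1)$ and $2\ell=s\beta+\epsilon$, we find that its length is
\begin{equation}\label{eq-R}
v_u+3s(u-1)+9=\dim U_{q-u}+g(v_u).
\end{equation}
For $u\geq2$, we have $p-3(u-1)-s(q-u+1)=\beta+x(u-1)>0$. So for every $u$, \eqref{eq-chain} shows that $R_u$ is covered by the intervals $J_{q-u,j}$ with $0\le j<u$.

Let $u_0$ be as in Lemma \ref{lem-u}. We claim that for $1\le u\le u_0$,
\begin{equation}\label{eq-form}
\Delta^{q-u}\Phi(a,j)=\binom ju\Gamma(a)+\phi_u(a),
\end{equation}
where $\phi_u\in U_{q-u}$ vanishes on $\Z\cap R_u$, and that $\phi_u=0$ if $u<u_0$. Equation \eqref{eq-form} holds for $u=0$ with $\phi_0=0$. If it holds for $u-1$ with $\phi_{u-1}=0$, then summing over $j$ gives it for $u$, with $\phi_u=\Delta^{q-u}\Phi(\cdot,0)$. The binomial coefficient vanishes for $0\le j<u$, so $\phi_u$ vanishes on $\Z\cap R_u$ by \eqref{eq-vanish}. If $g(v_u)\geq0$, then \eqref{eq-R} forces $\phi_u=0$. This proves the claim.

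Now put $\phi=\phi_{u_0}$, $c=\dim U_{q-u_0}$ and
\[
Y=\Z\cap R_{u_0},\qquad Y'=\Z\cap J_{q-u_0,u_0}=\Z\cap(xk_{u_0},sk_q].
\]
Both sets consist of consecutive integers. Both have at least $\ell$ elements, by \eqref{eq-v} and \eqref{eq-R}. By \eqref{eq-vanish} and \eqref{eq-form},
\[
\phi=0\ \text{ on }Y,\qquad \phi+\Gamma=0\ \text{ on }Y'.
\]
If $\phi=0$, or if $\#(Y\cap Y')\geq\ell$, then $\Gamma$ has $\ell$ zeros and so vanishes. We may therefore assume that $g(v_{u_0})<0$ and $\#(Y\cap Y')<\ell$. By Lemma \ref{lem-u}, the lengths of the two intervals sum to at least $c+\ell+1$. Hence $\#Y+\#Y'\geq c+\ell$.

Let $\sigma$ be the shift $a\mapsto a+1$ acting on functions, and put $T=\prod_{i=1}^\ell(\sigma-z_i)$. This operator lowers by one the degree of the polynomial coefficient of $z_i^a$ for $i\le\ell$, and it preserves that degree for $i>\ell$. So its kernel on $U_{q-u_0}$ is $U_q$, and by Lemma \ref{lem-zeros}, a nonzero element of its image has fewer than $c-\ell$ zeros.

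The function $T\phi=T(\phi+\Gamma)$ vanishes at $a$ whenever $\{a,\dots,a+\ell\}$ is contained in $Y$ or in $Y'$. No such set is contained in both. This gives $(\#Y-\ell)+(\#Y'-\ell)\geq c-\ell$ zeros, so $T\phi=0$ and $\phi\in U_q$. Now $\phi$ and $\phi+\Gamma$ are elements of $U_q$ with at least $\ell$ zeros each. Both vanish, and so $\Gamma=0$.
\end{proof}

\subsection{Small multiplicities}

\begin{proof}[Proof of Theorem \ref{thm-vanishing}]
If $D=dH+\sum_{i\in I}E_i$, then $h^0(2D)=\binom{2d+2}2$ and $\chi(2D)=\binom{2d+2}2-\#I$. If $D=H-E_i-E_j$, then $h^0(2D)=1$ and $\chi(2D)=0$. This settles the elementary classes.

By Proposition \ref{prop-large}, we may assume that $D$ is neither elementary nor large. Write $q=2m+1$. Since $Q>0$, we have $m\geq-1$, and $m=-1$ would make $D$ elementary. So $m\geq0$, and the multiplicities of $2D$ lie between $0$ and $10$.

Suppose first that $m=0$ and $d\le2$. Then $D=dH-E_1-\dots-E_\ell$ with $\ell\le d(d+3)/2$. The pair $(d,\ell)=(1,2)$ gives an elementary class. The pair $(2,5)$ has $t_D=(n+10)/7$, so it is admissible only for $n>25$. It is then not extremal, because $H-E_1$ has Euler characteristic $2$ and $t_{H-E_1}=(n+2)/5>t_D$. In all other cases, $D$ is the pullback of a nef class on a del Pezzo surface, and $h^1(2D)=0$ by Kodaira vanishing.

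In the remaining cases, we claim that $d\geq m_1+m_2+m_3=3m+b$, where $b=\min\{\ell,3\}$. This is clear if $m=0$ and $d\geq3$. Let $m\geq1$, and suppose $d\le3m+b-1$. The inequality $\chi(D)\geq1$ reads $d(d+3)\geq(m+1)(nm+2\ell)$, and so
\[
(n-9)m^2+(n+2\ell-6b-3)m+(2\ell-b^2-b+2)\le0 .
\]
Recall that $n\geq13$ if $\ell\geq1$, and $n\geq20$ if $\ell=3$. In every case, the middle coefficient is nonnegative and the sum of the other two is positive. This contradiction proves the claim.

It follows that $D$ is a nonnegative combination of $H$, $H-E_1$, $2H-E_1-E_2$ and the classes $-K+\sum_{i>k}E_i$ with $3\le k\le n$. Each of these meets every $(-1)$-curve nonnegatively. Hence $h^1(2D)=0$ by Theorem \ref{thm-DJ}.
\end{proof}

\section{Stability and components}\label{sec-components}

\subsection{Stability}
For an extremal class $D$, put $Z_D^-=\PP H^1(L)$ and $Z_D^+=\PP H^1(-L)$. These spaces parameterize the nonsplit extensions
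\begin{gather}
0\lra\OO(D)\lra V\lra K(-D)\lra0,\label{eq-minus}\\
0\lra K(-D)\lra V\lra\OO(D)\lra0,\label{eq-plus}
\end{gather}
respectively. Since $h^0(\pm L)=0$, different points of $Z_D^\pm$ give nonisomorphic bundles, and we regard $Z_D^\pm$ as sets of bundles. By Serre duality, $h^1(-L)=h^1(2D)$. Theorem \ref{thm-vanishing} therefore says that $Z_D^+\cong\PP^{\nu(D)-1}$ if $D$ is elementary, and that $Z_D^+$ is empty otherwise.

\begin{lemma}\label{lem-stability}
Let $s<t<n/3$, with $t$ not necessarily generic.
\begin{enumerate}
\item A $\mu_{A_t}$-semistable sheaf $V$ of rank $2$ with $c_1(V)=K$ has $\chi(V)\le2\chi_t$. If equality holds, then $V$ is an extension \eqref{eq-minus} for a unique $D\in\cD_t$, and the extension is nonsplit if $t_D>t$.
\item Let $D\in\cD_t$ with $t_D>t$, and let $V\in Z_D^-$. If $V$ is not $\mu_{A_t}$-stable, then $V\in Z_{D'}^+$ for some $D'\in\cD_t$.
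\item Let $D'\in\cD_t$, and let $D$ be the type of a bundle $V\in Z_{D'}^+$. Then $D\in\cD_t$, $t_D>t_{D'}$, and both $D$ and $D'$ are elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\chi(V)\geq2\chi_t$. The bundle $V^{**}$ is $\mu_{A_t}$-semistable and has a type $D$ by Theorem \ref{thm-type}. Semistability gives $t_D\geq t$, so $D$ is admissible and
\[
\chi(V)\le\chi(V^{**})=2\chi(D)-\operatorname{length}Z\le2\chi_t .
\]
Hence $V=V^{**}$, $Z=\emptyset$ and $D\in\cD_t$. The split extension is unstable when $t_D>t$.

(2) Take a saturated line subbundle of $V$ whose slope is at least that of $V$. It does not map to $\OO(D)$, and $V$ is nonsplit. So it has the form $K(-D')$, with $D'-D$ effective and nonzero. The slope condition says that $t_{D'}\geq t$. The quotient is $\OO(D')\otimes I_Z$ for a finite scheme $Z$, so $2\chi_t=2\chi(D')-\operatorname{length}Z$. Thus $D'\in\cD_t$ and $Z=\emptyset$. The resulting extension does not split, since $V$ cannot have both types $D$ and $D'$.

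(3) The class $K-D'-D$ is not effective, so the composition $\OO(D)\to V\to\OO(D')$ is nonzero. It is not an isomorphism, because the extension does not split. Hence $D'-D$ is effective and nonzero. Intersecting with the ample class $A_{t_{D'}}$ gives $t_D>t_{D'}$. Since $2\chi(D)\geq\chi(V)=2\chi_t$, we get $D\in\cD_t$.

The class $D'$ is elementary because $Z_{D'}^+\neq\emptyset$. If $D'=H-E_i-E_j$, then the only curve in this class is integral, so $D=0$. If $D'=dH+\sum_{i\in I}E_i$, then $D\cdot H\le d$ and $\chi(D)=\binom{d+2}2$. By Riemann--Roch, $D\cdot H=d$ and every multiplicity of $D$ is $0$ or $-1$. So $D$ is elementary.
\end{proof}

For generic $t$ and $D\in\cD_t$, the bundles in $Z_D^+$ are unstable. The lemma thus shows that every point of $M_t$ is a slope-stable bundle and that, as sets,
\begin{equation}\label{eq-set}
M_t=\Big(\bigsqcup_{D\in\cD_t}Z_D^-\Big)\setminus\bigcup_{D\in\cD_t}Z_D^+ .
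\end{equation}

\subsection{Tangent spaces}
The following computation is that of \cite[Lemma 6.4]{CH}.

\begin{lemma}\label{lem-tangent}
Let $D$ be extremal, and let $V\in Z_D^-$ have extension class $\xi$. There is an exact sequence
\[
0\lra H^1(L)/\CC\xi\lra\Ext^1(V,V)\lra H^1(-L)\lra0 .
\]
The first map is the Kodaira--Spencer map of the family $Z_D^-$. The second is the natural map to $\Ext^1(\OO(D),K(-D))$.
\end{lemma}

\begin{proof}
Apply $\Hom(-,\OO(D))$ and $\Hom(-,K(-D))$ to \eqref{eq-minus}. By Lemma \ref{lem-L} and $h^1(\OO)=h^2(\OO)=0$, we obtain
\begin{gather*}
\Ext^1(V,\OO(D))=H^1(L)/\CC\xi,\qquad\Ext^2(V,\OO(D))=0,\\
\Hom(V,K(-D))=\CC,\qquad\Ext^1(V,K(-D))=H^1(-L).
\end{gather*}
Now apply $\Hom(V,-)$ to \eqref{eq-minus}, and note that the identity of $V$ maps to a generator of $\Hom(V,K(-D))$.
\end{proof}

\subsection{Components that are projective spaces}

\begin{proposition}\label{prop-projective}
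Let $t$ be generic and $D\in\cD_t$. Suppose that $D$ is not elementary, or that $D=dH$ is the only elementary class in $\cD_t$. Then $Z_D^-\cong\PP^{-\chi(2D-K)-1}$ is an open and closed subscheme of $M_t$.
\end{proposition}

\begin{proof}
In the first case, $Z_D^-$ meets no $Z_{D'}^+$ with $D'\in\cD_t$, by Lemma \ref{lem-stability}(3). In the second case, all these $Z_{D'}^+$ are empty. So the universal extension defines an injective morphism $Z_D^-\to M_t$. Since $h^1(-L)=0$, it is an isomorphism on tangent spaces by Lemma \ref{lem-tangent}. Being proper, it is a closed immersion. Along its image, the dimension of $M_t$ is at least that of the tangent space. Hence $M_t$ is smooth there, and the immersion is also open.
\end{proof}

We let $M_t^{\el}$ be the open and closed subscheme of $M_t$ that remains after removing $Z_D^-$ for all nonelementary $D\in\cD_t$. It parameterizes the stable bundles of elementary type.

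\subsection{The elementary component}
Suppose that $n\geq11$, that $t$ is generic, and that $\cD_t$ contains an elementary class. Then $\chi_t=\binom{d+2}2$ for a unique $d\geq0$. Each elementary $D\in\cD_t$ is either $dH+\sum_{i\in I}E_i$, with $t_D=(n-2\#I)/(2d+3)$, or, if $d=0$, a class $H-E_i-E_j$, with $t_D=(n+4)/5$. It follows that $dH\in\cD_t$, that $t_{dH}>t_D$ for the other elementary $D\in\cD_t$, and that $\chi_{t'}=\chi_t$ for $t\le t'\le t_{dH}$.

Put $r=n-1-\binom{2d+5}2$. For each elementary $D\in\cD_t$, Lemma \ref{lem-L} gives
\[
\dim Z_D^-=-\chi(L)-1=r-\nu(D)\geq0 .
\]
By Lemma \ref{lem-tangent}, every bundle $V\in Z_D^-$ has $\dim\Ext^1(V,V)=r$.

\begin{proposition}\label{prop-elementary}
The scheme $M_t^{\el}$ is smooth and irreducible, and it is obtained from $\PP^r$ as in Theorem \ref{thm-main}\,(2).
\end{proposition}

\begin{proof}
We let $t'$ decrease from $t_{dH}$ to $t$. Just below $t_{dH}$, we have $M_{t'}^{\el}\cong\PP^r$ by Proposition \ref{prop-projective}. By \eqref{eq-set}, the space $M^{\el}_{t'}$ changes only at a value $\bar t<t_{dH}$ for which the set $\cW$ of elementary $D\in\cD_t$ with $t_D=\bar t$ is nonempty. Let $M_+$ and $M_-$ be the spaces $M_{t'}^{\el}$ just above and just below $\bar t$. By induction, $M_+$ is smooth and irreducible of dimension $r$.

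\emph{Step 1: the bundles that change.} Let $D\in\cW$. The line bundles $\OO(D)$ and $K(-D)$ have the same Hilbert polynomial for $A_{\bar t}$. So the bundles in $Z_D^\pm$ are $A_{\bar t}$-semistable, with these Jordan--H\"older factors. In particular, the sets $Z_D^+$ with $D\in\cW$ are disjoint from each other and from every $Z_{D'}^+$ with $t_{D'}>\bar t$. Parts (1) and (3) of Lemma \ref{lem-stability}, applied at $\bar t$, together with \eqref{eq-set}, show that $Z_D^+\subset M_+$. Part (3) also shows that $Z_D^-$ meets no $Z_{D'}^+$ with $D'\in\cD_{\bar t}$, so $Z_D^-\subset M_-$. Thus
\[
M_\pm=U\sqcup\bigsqcup_{D\in\cW}Z_D^\pm ,
\]
where $U$ is the common open subscheme of bundles that are stable on both sides of $\bar t$, and hence at $\bar t$. Since $\dim Z_D^+=\nu(D)-1<r$, the set $U$ is dense in $M_+$.

\emph{Step 2: smoothness and irreducibility.} Let $\overline U$ be the closure of $U$ in $M_-$. It has dimension $r$, as does every tangent space of $M_-$. So $M_-$ is smooth along $\overline U$, and $\overline U$ is a connected component of $M_-$.

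Consider the natural proper morphisms $\pi_\pm\colon M_\pm\to M_{A_{\bar t}}(2,K,2\chi_t)$. They agree on $U$, so $\pi_+(M_+)=\pi_-(\overline U)$. For $D\in\cW$, we have $Z_D^+\neq\emptyset$, so this image contains the point $[\OO(D)\oplus K(-D)]$. The fiber of $\pi_-$ over that point is the connected set $Z_D^-$. Therefore $Z_D^-\subset\overline U$, and $M_-=\overline U$.

\emph{Step 3: the flip.} Since $\chi(V|_{E_1})=1$ for $V\in M_-$, there is a universal bundle $\cV$ on $X\times M_-$; see \cite[Section 4.6]{HL}. Up to a twist, its restriction to $X\times Z_D^-$ is the universal extension of $K(-D)\boxtimes\OO$ by $\OO(D)\boxtimes\OO(1)$. Lemma \ref{lem-tangent}, applied in this family, shows that $Z_D^-$ is embedded in $M_-$ with normal bundle $H^1(-L)\otimes\OO(-1)$. Let $\widetilde M$ be the blowup of $M_-$ along all $Z_D^-$ with $D\in\cW$. Its exceptional divisors are $G_D=Z_D^-\times Z_D^+$, with normal bundles $\OO(-1,-1)$.

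Pull $\cV$ back to $X\times\widetilde M$. Let $\cV'$ be the kernel of its map onto the quotient line bundles on the divisors $X\times G_D$. This is a vector bundle. If $G_D$ has local equation $\zeta=0$, then the modification changes transition matrices adapted to \eqref{eq-minus} by
\[
\begin{pmatrix}\alpha_{11}&\alpha_{12}\\ \zeta\alpha_{21}&\alpha_{22}\end{pmatrix}\longmapsto
\begin{pmatrix}\alpha_{11}&\zeta\alpha_{12}\\ \alpha_{21}&\alpha_{22}\end{pmatrix}.
\]
At a point $([\xi],[\xi'])\in G_D$, the cocycle $\alpha_{21}$ represents the image in $H^1(-L)$ of the Kodaira--Spencer class of a normal vector. This is $\xi'$, up to a nonzero scalar. So the fiber of $\cV'$ at this point is the extension \eqref{eq-plus} with class $\xi'$.

Hence $\cV'$ defines a morphism $\widetilde M\to M_+$ which is the identity on $U$ and the projection $G_D\to Z_D^+$ on each exceptional divisor. The normal bundle of $G_D$ restricts to $\OO(-1)$ on the fibers of this projection. By the Fujiki--Nakano criterion \cite{FN}, $\widetilde M$ is therefore the blowup of a complex manifold $M'$ along copies of the $Z_D^+$, with exceptional divisors $G_D$. The induced holomorphic map $M'\to M_+$ is a bijection of complex manifolds, so it is an isomorphism. Thus $M_-$ is obtained from $M_+$ by flipping the disjoint subvarieties $Z_D^+\cong\PP^{\nu(D)-1}$.
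\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The bound on $\chi$ and the stability assertion follow from Lemma \ref{lem-stability}. Proposition \ref{prop-projective} gives the decomposition of $M_t$, and Proposition \ref{prop-elementary} gives (2). If $\cD_t$ has no elementary class, then $M_t^{\el}$ is empty by \eqref{eq-set}. If $n=10$, then the only admissible elementary class is $0$, and $Z_0^-$ is empty by Lemma \ref{lem-L}. This proves (1). The same lemma shows that all the other listed components are nonempty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-small}]
For $n\le15$, every admissible class has $\chi(D)=1$ by \eqref{eq-basic}. So $\chi_t=1$, and $\cD_t$ consists of all admissible $D$ with $t_D>t$. Both $(n-4)/3$ and $(n+4)/5$ are less than $\sqrt n$. Hence the elementary classes in $\cD_t$ are $0$ and, when $t<(n-2)/3$, the $E_i$. Now apply Theorem \ref{thm-main}.
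\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
If $n$ is a square, then $\epsilon$ is a positive integer for every admissible $D$. So $sp<N<n^2$, and by \eqref{eq-basic} there are only finitely many admissible classes. By \eqref{eq-set}, the space $M_t$ is eventually constant.

Suppose $n$ is not a square, and let $D$ have the largest Euler characteristic among all admissible classes. The equation $a^2-nb^2=1$ has infinitely many positive solutions with $a\equiv1$ and $b\equiv0$ modulo $2n$. For each of them, put
\[
Q'=aQ+nbp,\qquad p'=ap+bQ,\qquad q_i'=q_i+(Q'-Q)/n .
\]
The integers $p'$ and $q_i'$ are odd, so $L'=p'H-\sum q_i'E_i$ equals $2D'-K$ for a class $D'$. The quantities $Q^2-np^2$ and $\sum q_i^2-Q^2/n$ are unchanged, so $t_{D'}>s$ and $L'^2=L^2$. Thus $D'$ is admissible with $\chi(D')=\chi(D)$, and $D'\in\cD_t$ whenever $s<t<t_{D'}$. For large $a$, the class $D'$ is not elementary, and $-\chi(L')>xp'/2-1$ tends to infinity with $a$. The result follows from Theorem \ref{thm-main}.
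\end{proof}

\end{document}
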